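# A short proof of linear-time size estimation for sparse matrix products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amossen, Campagna and Pagh showed that the number $z$ of nonzero entries in a Boolean matrix product can be estimated to relative error $O(z^{-1/4})$ in expected linear time, or with the expected I/O cost of sorting. We give a one-page proof of their theorem, with the same constants. The algorithm colors the rows and columns at random, counts the monochromatic nonzero entries of the product, and multiplies by the number of colors. The right number of colors can be computed in advance from the size of the full join, so no adaptive sketch is needed. The time and I/O bounds now hold in the worst case, and the algorithm does not need to be given the accuracy parameter.

## 1. Introduction

Let $R_1(a,b)$ and $R_2(b,c)$ be relations with $n$ tuples in total. Equivalently, they are Boolean matrices with $n$ nonzero entries in total. We want to estimate the size $z=|Z|$ of their product

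$$Z=\pi_{ac}(R_1\Join R_2)=\{(a,c) : (a,b)\in R_1\text{ and }(b,c)\in R_2\text{ for some }b\}.$$

### Previous results

Cohen [5] showed how to compute a $1\pm\varepsilon$ approximation of $z$ in time $O(n/\varepsilon^2)$. Amossen, Campagna and Pagh removed the dependence on $\varepsilon$ as long as $\varepsilon$ is not too small.

**Theorem 1** ([1, Theorem 1]). *Let $0<\varepsilon<1/4$ and $k=9/\varepsilon^2$. There are algorithms that run in expected $O(n)$ time on a RAM, and in expected $O(\mathrm{sort}(n))$ I/Os in the cache-oblivious model, and output a number $\tilde z$ such that*

- $\Pr[(1-\varepsilon)z<\tilde z<(1+\varepsilon)z]\ge 2/3$ *when* $z>k^2$, *and*
- $\Pr[\tilde z<(1+\varepsilon)k^2]\ge 2/3$ *when* $z\le k^2$.

Their algorithm maintains the $k$ smallest hash values of elements of $Z$, following Bar-Yossef et al. [3]. It uses the structured hash function $(h_1(a)-h_2(c))\bmod 1$ to find these values without listing $Z$.

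To my knowledge, theirs is the simplest proof of Theorem 1 in the literature. Later work has taken the problem in other directions. Pagh and Stöckel [10] allow cancellation in the product, at the cost of extra factors polynomial in $1/\varepsilon$ and $\log n$. Hu and Huang [8] use rejection sampling to obtain sublinear-time sampling and counting algorithms for join-project queries.

### What is new

We give a much shorter proof, and it yields a slightly stronger statement.

**Theorem 2.** *There is a randomized algorithm that, given only $R_1$ and $R_2$, outputs a number $\tilde z$ such that $\tilde z=0$ if $z=0$, and otherwise*

$$\Pr\big[\,|\tilde z-z|<3z^{3/4}\,\big]\ge 7/9.$$

*It can be implemented in worst-case $O(n)$ time on a RAM, and in worst-case $O(\mathrm{sort}(n))$ I/Os in the cache-oblivious model.*

*Theorem 2 implies Theorem 1.* The case $z=0$ is immediate. Otherwise suppose that $|\tilde z-z|<3z^{3/4}$, and note that $\varepsilon=3/\sqrt k$. If $z>k^2$, then $3z^{3/4}<\varepsilon z$. If $z\le k^2$, then $\tilde z<k^2+3k^{3/2}=(1+\varepsilon)k^2$. ∎

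The simplification comes from the choice of sampling rate. A distinct-elements sketch aims for the lowest rate that is accurate enough, about $k/z$. This rate depends on the unknown $z$, so the sketch has to find it adaptively. We instead use the highest rate that we can afford, about $n/J$, where $J=|R_1\Join R_2|$ is the size of the full join. This rate is easy to compute in advance, and one inequality shows that it is always high enough.

The other two ingredients are known, and both are proved below.

- Keeping a pair when its two members get the same random color is the colorful sampling of Pagh and Tsourakakis [11]. It is a discrete analogue of the hashing in [1]. Campagna, Kutzkov and Pagh [4] use such hashing to distribute the entries of a matrix product. Kutzkov and Pagh [9] use it to sample itemsets pairwise independently at a given rate, and to estimate their number.
- The inequality $J=O(n\sqrt z)$ is due to Amossen and Pagh [2].

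### Model

As in [1], attribute values are $O(\log n)$-bit integers. The RAM can draw a random word in constant time. The cache-oblivious model is the standard one [7]. It has blocks of $B$ words, optimal replacement, and a tall cache of $M=\Omega(B^2)$ words that holds at least a sufficiently large constant number of blocks. Here $\mathrm{sort}(n)=\lceil n/B\rceil(1+\log_M n)$.

Our only subroutine is sorting $O(n)$ records of $O(\log n)$ bits each. In the worst case this takes $O(n)$ time by radix sort, or $O(\mathrm{sort}(n))$ I/Os by funnelsort [7].

## 2. Proof of Theorem 2

For each value $b$, let $A_b=\{a:(a,b)\in R_1\}$ and $C_b=\{c:(b,c)\in R_2\}$. The join $R_1\Join R_2$ consists of the triples $(a,b,c)$ with $(a,c)\in A_b\times C_b$. Thus

$$n=\sum_b\big(|A_b|+|C_b|\big),\qquad J=\sum_b|A_b||C_b|,\qquad Z=\bigcup_b A_b\times C_b .$$

**Algorithm.**

1. Compute $J$. If $J=0$, return $0$. Otherwise let $q$ be the least number in $\{1,2,4,\dots\}$ with $q\ge J/n$.
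2. Give each row $a$ a color $f(a)$ and each column $c$ a color $g(c)$, all independent and uniform among $q$ colors.
3. Compute the number $L$ of triples $(a,b,c)\in R_1\Join R_2$ with $f(a)=g(c)$. If $L>9n$, give up and return $0$.
4. List these triples, count the distinct pairs $(a,c)$ among them, and return $q$ times this count.

If $z=0$, then $J=0$ and the output is $0$. For the accuracy analysis, assume $z\ge1$.

**There are few colors.** Since $A_b\times C_b\subseteq Z$, we have $|A_b||C_b|\le z$. By the AM–GM inequality,

$$|A_b||C_b|\le\sqrt z\,\sqrt{|A_b||C_b|}\le\sqrt z\;\frac{|A_b|+|C_b|}{2}.$$

Summing over $b$ gives $2J/n\le\sqrt z$. By minimality, either $q=1$ or $q<2J/n$. In both cases

$$q\le\sqrt z. \tag{1}$$

**Accuracy.** Call a pair $(a,c)$ *monochromatic* if $f(a)=g(c)$, and let $X$ be the number of monochromatic pairs in $Z$. The algorithm returns $qX$ unless it gives up.

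Each pair is monochromatic with probability $1/q$, and these events are pairwise independent. To see this, take distinct pairs $(a,c)$ and $(a',c')$, and assume by symmetry that $a\ne a'$. For every fixed $g$, the colors $f(a)$ and $f(a')$ are independent and uniform, so both pairs are monochromatic with probability $1/q^2$.

It follows that $\mathbf E[qX]=z$ and, by (1),

$$\mathbf{Var}[qX]=q^2\cdot z\cdot\frac1q\Big(1-\frac1q\Big)=(q-1)z\le z^{3/2}.$$

Also $\mathbf E[L]=J/q\le n$. The inequalities of Chebyshev and Markov give

$$\Pr\big[\,|qX-z|\ge3z^{3/4}\,\big]\le\frac19
\qquad\text{and}\qquad
\Pr[L>9n]\le\frac19 .$$

With probability at least $7/9$ neither event occurs, and then $|\tilde z-z|<3z^{3/4}$.

**Cost.** The algorithm is an ordinary sort-merge join on the key $(b,\text{color})$.

1. Sort both relations by $b$. One simultaneous scan computes $J$ by summing the products of the lengths of matching runs.
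2. Sort $R_1$ by $a$ and scan it, attaching a color to each tuple and drawing a fresh color whenever $a$ changes. Do the same for $R_2$ and $c$. A color is just $\log_2q=O(\log n)$ random bits.
3. Sort both relations by $(b,\text{color})$, and compute $L$ in the same way as $J$.
4. For each two matching runs, read the run of $R_2$ once for every tuple in the run of $R_1$, writing one pair $(a,c)$ per step. Sort the resulting $L\le9n$ pairs and count the distinct ones in a scan.

Apart from the listing in step 4, this is a constant number of sorts and scans of $O(n)$ records. The listing takes $O(n+L)=O(n)$ time.

For the I/O bound, note that the listing is sequential except for the rereading of runs. A run of at most $B$ records occupies $O(1)$ blocks, so it can stay in cache and be reread for free. Each reading of a run of $s>B$ records costs $O(s/B)$ I/Os and writes $s$ pairs, so these readings cost $O(L/B)$ in total. Hence the listing uses $O(1+(n+L)/B)=O(\mathrm{sort}(n))$ I/Os. ∎

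## 3. Comparison with the original proof

The table shows what becomes of each part of the proof in [1, Section 2].

| Task | Proof in [1] | This proof |
|---|---|---|
| Set the sampling rate | An initial threshold, justified by a case analysis and lowered during the run | Fixed once from $J/n$ |
| Find the sampled pairs | A cyclic pointer sweep over hash values modulo 1, with an amortized analysis | An equality join |
| Maintain the sample | Two buffers, a hash table and repeated linear-time selection | One final sort |
| Bound the error | Three tail estimates for a truncated order statistic | One variance computation |
| Use finite precision | A rounding argument for real hash values | Not needed |

The cutoff in step 3, with its use of Markov's inequality, serves only to turn expected cost into worst-case cost.

The original algorithm keeps one advantage, which is not part of Theorem 1. Its sketch occupies $O(1/\varepsilon^2)$ words besides the sorted input, whereas our algorithm uses $O(n)$ words of working space.

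## 4. Remarks

These remarks are not needed for the proof above.

**Few random bits.** The proof uses only that $f$ and $g$ are independent of each other, and that each is uniform and pairwise independent. So, as in [1], $O(\log n)$ random bits suffice. For $w$-bit values one may draw $f$ and $g$ from Dietzfelbinger's family

$$x\mapsto\big\lfloor\big((\alpha x+\beta)\bmod 2^wq\big)/2^w\big\rfloor ,$$

which is uniform and pairwise independent when $\alpha$ and $\beta$ are independent and uniform in $\{0,\dots,2^wq-1\}$ [6].

**Longer attribute values.** Suppose the values fill machine words of more than $O(\log n)$ bits. First apply a universal hash function whose range has size $\Theta(n^2)$ and at least $18n^2$. There are at most $2n$ values, so a collision occurs with probability at most $1/9$. The success probability is then at least $7/9-1/9=2/3$, and Theorem 1 still follows.

**An unbiased version.** Without the cutoff, the output $qX$ is an unbiased estimate of $z$. For $z\ge 1$ and every $\varepsilon>0$, Chebyshev's inequality gives

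$$\Pr\big[\,|qX-z|\ge\varepsilon z\,\big]\le\frac1{\varepsilon^2\sqrt z}.$$

Since $L\le n^2$, this version costs $O(n+L)$ time, or $O((1+L/n)\,\mathrm{sort}(n))$ I/Os. In expectation these are $O(n)$ and $O(\mathrm{sort}(n))$. For constant $\varepsilon$ and $z\ge n/2$, the failure probability is $O(1/\sqrt n)$. This recovers the secondary result [1, Theorem 2] under the standing assumption $z\ge n/2$ made there. Theorems 1 and 2 above need no such assumption.
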